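# A short proof of the pro-$p$ Stallings theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wingberg's pro-$p$ analogue of Stallings' decomposition theorem. It rests on two explicit derivations. The first turns direct summands of the augmentation ideal into subgroups. The second shows that, for a torsion-free group, $\varphi^p-\varphi$ factors through a free module for every endomorphism $\varphi$ of the augmentation ideal. No Kurosh theorem, pro-$p$ trees, integral representations or results on virtually free groups are used.

## 1. Introduction

Throughout, $G$ is a finitely generated pro-$p$ group, $I_G$ is the augmentation ideal of $\mathbb F_p[\![G]\!]$, and
$$h^1(G)=\dim_{\mathbb F_p}H^1(G,\mathbb F_p[\![G]\!]).$$
The group $G$ is *freely decomposable* if it is the free pro-$p$ product of two non-trivial closed subgroups. We prove the following analogue of Stallings' theorem [St].

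**Theorem** (Wingberg [W, Theorem 2]). *Consider the following statements.*

- (i) *$G$ is freely decomposable.*
- (ii) *$I_G$ is decomposable as a left $\mathbb F_p[\![G]\!]$-module.*
- (iii) *$G$ has an open subgroup all of whose open subgroups are freely decomposable.*
- (iv) *$h^1(G)=\infty$.*

*Then* (i)$\Leftrightarrow$(ii) *and* (iii)$\Leftrightarrow$(iv). *If $G$ is torsion-free, all four statements are equivalent.*

### Previous work

Korenev [K] proved that $h^1(G)\in\{0,1,\infty\}$. The only proof of the whole Theorem that I know of is in [W]. It has two hard parts.

The first is (ii)$\Rightarrow$(i), treated in [W, 1.8–1.14]. That argument uses MacQuarrie's theory of relative projectivity for profinite groups and his pro-$p$ version of Green's theorem [M]. It also needs a descent between coefficient fields, and a separate proof that a subgroup obtained from Zorn's lemma is finitely generated.

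The second is that a torsion-free group with a freely decomposable open subgroup is freely decomposable. In [W, 2.1–2.4] this is a five-part analysis of extensions of index $p$. It uses the pro-$p$ Kurosh theorems for open and for finitely generated closed subgroups, the classification of $\mathbb Z_p[C_p]$-lattices, and Serre's theorem that torsion-free virtually free pro-$p$ groups are free [Se]. Weigel and Zalesskii [WZ, Corollary B] obtain the same statement from a more general splitting theorem. Their proof rests on pro-$p$ trees and on the Herfort–Zalesskii structure theorem for virtually free pro-$p$ groups [HZ].

### What is new

The proof below replaces this machinery by two statements, each proved by writing down one derivation.

- **Lemma 4.** A non-free indecomposable summand $M$ of $I_G$ is contained in the left ideal generated by $I_V$, where $V=\{g: g-1\in M+I_G^2\}$. This holds over $\overline{\mathbb F}_p$. Iterating it produces a free factor, with the bound on its number of generators built in.
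- **Proposition 6.** If $G$ is torsion-free, then $\varphi^p-\varphi$ factors through a free module for every $\varphi\in\operatorname{End}(I_G)$. This gives (iv)$\Rightarrow$(ii) directly, without passing to any subgroup.

Apart from foundational facts about profinite groups and their modules, we quote only one textbook result on finite groups.

**Green's theorem** [G]. *Over an algebraically closed field of characteristic $p$, inducing a finite-dimensional indecomposable module from a subgroup of a finite $p$-group gives an indecomposable module.*

The plan of descending through subgroups with Green's theorem is Wingberg's. The routine Lemmas 1, 2, 3 and 8 are versions of known results (see [M], [C, Theorem 4.7] and [W, 1.1, 1.4, 1.6, 1.10]), and we prove them all. The first derivation is modelled on the Nijenhuis tensor, and the second on the Magnus expansion. The identity in Proposition 6 was suggested by Steenrod operations, which Serre used in [Se].

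## 2. Preliminaries

Let $k$ be $\mathbb F_p$ or $\overline{\mathbb F}_p$. Write $\Lambda=\Lambda_G=k[\![G]\!]$, with augmentation $\varepsilon$ and augmentation ideal $I=I_G$. Let $\Phi(G)$ be the Frattini subgroup.

Unless called discrete, vector spaces and modules are *pseudocompact*, that is, inverse limits of finite-dimensional ones. For $k=\mathbb F_p$ this means profinite. All maps are continuous. A *free* module is a product of copies of $\Lambda$. We use Shapiro's lemma and the following standard facts [B, NSW, RZ].

* Linear maps have closed images, and every vector space is a product of copies of $k$. An inverse system of non-empty closed affine subspaces has a non-empty limit (*linear compactness*). Free modules are projective.
* The ring $\Lambda$ is local, the ideals $I^n$ form a basis of open neighbourhoods of $0$, and $I/I^2=k\otimes G/\Phi(G)$. If $g_1,\dots,g_d$ generate $G$, then the $g_i-1$ generate $I$ as a left ideal and as a right ideal.
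* Nakayama's lemma holds, so $d(X)=\dim X/IX$ is the minimal number of generators of a finitely generated module $X$. In particular, $X$ is a finite direct sum of indecomposable modules.
* If $H\le G$ is closed and $L$ is a closed left ideal of $\Lambda_H$, then $\operatorname{Ind}_H^GL$ is the closed left ideal $\Lambda L$ generated by $L$. We put $J_H=\Lambda I_H=\ker(\Lambda\to k[\![G/H]\!])$.
* A function from $G$ to a vector space extends uniquely to a linear map on $\Lambda$. A *derivation* $a:G\to X$ is a function satisfying $a(gh)=a(g)+g\,a(h)$. Derivations correspond to module homomorphisms $I\to X$ by $g-1\mapsto a(g)$.

Since $\Lambda$ is local, a homomorphism $X\to\Lambda$ whose image is not contained in $I$ is surjective. It therefore splits off a summand of $X$ isomorphic to $\Lambda$.

**Lemma 1.** *Let $U\le G$ be open and let $X$ be a finitely generated indecomposable $\Lambda_U$-module.*

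- (a) *Every endomorphism of $X$ is invertible or topologically nilpotent. Hence $\operatorname{End}(X)$ is local.*
- (b) *If $k=\overline{\mathbb F}_p$, then $\operatorname{Ind}_U^GX$ is indecomposable.*

*Proof.* Let $W$ run over the open normal subgroups of $G$ contained in $U$. The coinvariants $X_W$ are finite-dimensional, and $X=\varprojlim X_W$.

(a) The Fitting decompositions of an endomorphism on the modules $X_W$ are compatible. In the limit they split $X$ into a summand on which the endomorphism is invertible and one on which it is topologically nilpotent. One of these summands is zero.

(b) Choose $W$ so that the image of $\operatorname{End}(X_W)$ in the finite-dimensional algebra $\operatorname{End}_k(X/I_UX)$ is as small as possible. By linear compactness, every element of this image lifts to $\operatorname{End}(X)$. By (a), the image contains no idempotent other than $0$ and $1$, so $X_W$ is indecomposable. By Green's theorem, $(\operatorname{Ind}_U^GX)_W=\operatorname{Ind}_{U/W}^{G/W}X_W$ is indecomposable. Nakayama's lemma finishes the proof. $\square$

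**Lemma 2.** *For closed subgroups $H_1,\dots,H_s$ of $G$, we have $G=H_1*\dots*H_s$ if and only if $I=J_{H_1}\oplus\dots\oplus J_{H_s}$.*

*Proof.* Let $\pi:\tilde G=H_1*\dots*H_s\to G$ be the natural map, and let $A$ be a discrete $k[G]$-module. A derivation into $A$ takes values in a finite $G$-stable subgroup $A_0$, and amounts to a homomorphism into the pro-$p$ group $A_0\rtimes G$ over $G$. Hence
$$\operatorname{Der}(\tilde G,A)=\prod_i\operatorname{Der}(H_i,A)=\operatorname{Hom}_\Lambda\Big(\bigoplus_i J_{H_i},A\Big).$$
So $\bigoplus J_{H_i}\to I$ is an isomorphism if and only if $\pi^*:\operatorname{Der}(G,A)\to\operatorname{Der}(\tilde G,A)$ is bijective for all $A$. This certainly holds if $\pi$ is an isomorphism.

Conversely, suppose that $\pi^*$ is always bijective. Taking $A=k$ shows that $\pi$ is surjective. Now let $A$ be the module of locally constant functions $G\to k$. Then $H^1(G,A)=0$, and therefore $H^1(\tilde G,A)=0$. By Shapiro's lemma the latter group is $\operatorname{Hom}(\ker\pi,k)$. Thus $\ker\pi=1$. $\square$

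**Lemma 3.** *If $I=M\oplus N$ with $M\cong\Lambda$, then $I=\Lambda(g-1)\oplus N$ for some $g\in G$ of infinite order. If $I\cong\Lambda$, then $G\cong\mathbb Z_p$ and $h^1(G)=1$.*

*Proof.* The projection $I\to M\cong\Lambda$ sends some $g-1$ to a unit. It then maps $\Lambda(g-1)$ isomorphically onto $M$, and $g-1$ has zero left annihilator. If $g$ had finite order $n$, then $1+g+\dots+g^{n-1}$ would annihilate $g-1$.

If $N=0$, then $\dim I/I^2=1$, so $G\cong\mathbb Z_p$. For this group $H^1(G,\Lambda)\cong\Lambda/I$. $\square$

## 3. From summands to free factors

In this section $k=\overline{\mathbb F}_p$.

**Lemma 4.** *Let $M\not\cong\Lambda$ be an indecomposable direct summand of $I$. There is a subgroup $V$ with $\Phi(G)\le V\le G$ such that*
$$M\subseteq J_V\qquad\text{and}\qquad \dim_{\mathbb F_p}V/\Phi(G)\le d(M).$$

*Proof.* Let $T$ be the closed linear span of the images of all homomorphisms $M\to\Lambda$. It is a two-sided ideal, and $M\subseteq T\subseteq I$ because $M$ has no free summand. Let $\Delta:\Lambda\to\Lambda\hat\otimes\Lambda$ be the ring homomorphism $g\mapsto g\otimes g$, and let $\delta$ be its composite with the projection onto
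$$R=(\Lambda/T)\,\hat\otimes\,(\Lambda/T).$$
We first show that
$$T\subseteq M+I^2\qquad\text{and}\qquad\delta(T)=0.\tag{1}$$

*A derivation.* Let $e:I\to M$ be a projection and let $f:M\to\Lambda$ be any homomorphism. The derivations $a(g)=fe(g-1)$ and $b(g)=e(g-1)$ take values in $T$. Define linear maps $\alpha,\beta:\Lambda\to\Lambda\hat\otimes\Lambda$ by
$$\alpha(g)=a(g)\otimes g,\qquad\beta(g)=g\otimes b(g)\qquad(g\in G).$$
Let $G$ act diagonally on $\Lambda\hat\otimes\Lambda$. Then for $\lambda\in\Lambda$,
$$\alpha(g\lambda)=g\alpha(\lambda)+a(g)\otimes g\lambda,\qquad \beta(g\lambda)=g\beta(\lambda)+g\lambda\otimes b(g),$$
as one checks for $\lambda\in G$. Put
$$c(g)=\alpha(b(g))+\beta(a(g))-a(g)\otimes b(g).$$
This is a derivation, because
$$\begin{aligned}
\alpha(b(gh))&=\alpha(b(g))+g\,\alpha(b(h))+a(g)\otimes gb(h),\\
\beta(a(gh))&=\beta(a(g))+g\,\beta(a(h))+ga(h)\otimes b(g),\\
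a(gh)\otimes b(gh)&=a(g)\otimes b(g)+g\big(a(h)\otimes b(h)\big)+a(g)\otimes gb(h)+ga(h)\otimes b(g).
\end{aligned}$$
Regard $c$ as a homomorphism $I\to\Lambda\hat\otimes\Lambda$. Since $a$ and $b$ take values in $T\subseteq I$, we have
$$(1\otimes\varepsilon)c=fe,\qquad(\varepsilon\otimes1)c=efe,\qquad c(I)\text{ maps to }0\text{ in }R.\tag{2}$$

*Proof of (1).* Choose a topological $k$-basis $(z_j)$ of $I$. The map $(g,h)\mapsto(g,gh)$ is a homeomorphism of $G\times G$. Hence $\Lambda\hat\otimes\Lambda$, with the diagonal action, is free on $1\otimes1$ and the elements $1\otimes z_j$. The coefficient of $1\otimes1$ is given by $1\otimes\varepsilon$. By the first part of (2), there are therefore homomorphisms $f_j:M\to\Lambda$ with
$$c(m)=\Delta(f(m))+\sum_j\Delta(f_j(m))\,(1\otimes z_j)\qquad(m\in M).\tag{3}$$
Every $f_j(m)$ lies in $T$, by the definition of $T$.

Applying $\varepsilon\otimes1$ to (3) gives
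$$f(m)=ef(m)-\sum_jf_j(m)z_j\in M+I^2.$$
As $f$ and $m$ are arbitrary, $T\subseteq M+I^2$.

Projecting (3) to $R$ gives
$$\delta(f(m))=-\sum_j\delta(f_j(m))\,(1\otimes z_j).$$
Let $\mathfrak m$ be the maximal ideal of $R$. Its powers are closed and intersect in $0$, since $R$ is a quotient of $k[\![G\times G]\!]$. We have $\delta(T)\subseteq\mathfrak m$, and the last formula shows that $\delta(T)\subseteq\mathfrak m^n$ implies $\delta(T)\subseteq\mathfrak m^{n+1}$. So $\delta(T)=0$, which proves (1).

*The subgroup.* Let $V$ be the kernel of the homomorphism
$$G\to I/(M+I^2),\qquad g\mapsto g-1.$$
It contains $\Phi(G)$, and $k\otimes V/\Phi(G)$ is a subspace of $(M+I^2)/I^2$. This gives the dimension bound.

Let $\mathcal A$ be the space of locally constant functions $G\to k$ whose linear extensions vanish on $T$. It contains the constants. It is closed under pointwise products, because for $\chi,\chi'\in\mathcal A$ and $\lambda\in T$ we have
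$$(\chi\chi')(\lambda)=(\chi\otimes\chi')(\delta(\lambda))=0.$$
By (1), it also contains the function $g\mapsto\theta(g-1)$ for each linear form $\theta$ on $I/(M+I^2)$. These functions separate the points of the finite set $G/V$, so $\mathcal A$ contains every function on $G/V$. Hence
$$M\subseteq T\subseteq\ker(\Lambda\to k[G/V])=J_V.\qquad\square$$

**Proposition 5.** *If $I=M\oplus N$ with $M$ indecomposable, then $I=J_H\oplus N$ for some closed subgroup $H$.*

*Proof.* By Lemma 3 we may assume $M\not\cong\Lambda$. Put $r=d(M)$, and let $e:I\to M$ be the projection along $N$. Say that a closed subgroup $U$ *carries* $M$ if there is a homomorphism $s:M\to J_U$ with $es=\mathrm{id}_M$.

Suppose that an open subgroup $U$ carries $M$. Write $I_U=\bigoplus L_i$ with each $L_i$ indecomposable. Then $J_U=\bigoplus\Lambda L_i$, and each $\Lambda L_i$ is indecomposable by Lemma 1(b). We have $\mathrm{id}_M=\sum_i e\circ\mathrm{pr}_i\circ s$, and one of the terms is invertible because $\operatorname{End}(M)$ is local. For the corresponding $L=L_i$, the map $e:\Lambda L\to M$ is a split surjection, hence an isomorphism. In particular $L\not\cong\Lambda_U$ and $d(L)=r$.

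Apply Lemma 4 to $U$ and $L$. It gives a subgroup $V$ with
$$\Phi(U)\le V\le U,\qquad\dim V/\Phi(U)\le r,\qquad\Lambda L\subseteq J_V.$$
Thus $V$ is again an open subgroup that carries $M$.

Starting with $U_0=G$, we obtain open subgroups $U_0\ge U_1\ge\cdots$ that carry $M$ and satisfy $\dim U_{n+1}/\Phi(U_n)\le r$. Put $H=\bigcap U_n$.

In any finite quotient of $G$, the groups $U_n$ and $U_{n+1}$ have the same image $\bar H$ as $H$ once $n$ is large. Then $\bar H/\Phi(\bar H)$ is a quotient of $U_{n+1}/\Phi(U_n)$, so $\bar H$ is generated by $r$ elements. Hence $H$ is generated by $r$ elements, and $d(J_H)\le r$. The equality of images also shows that $J_H=\bigcap J_{U_n}$.

The homomorphisms $s:M\to J_{U_n}$ with $es=\mathrm{id}_M$ form a decreasing sequence of non-empty closed affine subspaces of $\operatorname{Hom}_\Lambda(M,I)\subseteq I^{\oplus r}$. By linear compactness, $H$ carries $M$. Therefore $J_H\cong M\oplus(J_H\cap N)$. Since $d(J_H)\le d(M)$, Nakayama's lemma gives $J_H\cap N=0$. So $e:J_H\to M$ is an isomorphism, as required. $\square$

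**Proof of (i)$\Leftrightarrow$(ii).** Lemma 2 over $\mathbb F_p$ gives (i)$\Rightarrow$(ii).

If (ii) holds, the augmentation ideal is also decomposable over $k=\overline{\mathbb F}_p$. Write $I=M_1\oplus\dots\oplus M_s$ with $s\ge2$ and each $M_i$ indecomposable. By Proposition 5 we can replace the summands one at a time to obtain $I=J_{H_1}\oplus\dots\oplus J_{H_s}$ with $J_{H_i}\cong M_i\neq0$. By Lemma 2, $G=H_1*\dots*H_s$, and every $H_i$ is non-trivial. $\square$

## 4. Torsion-free groups

From now on $k=\mathbb F_p$.

**Proposition 6.** *Let $G$ be torsion-free and $\varphi\in\operatorname{End}_\Lambda(I)$. Then $\varphi^p-\varphi$ is a composite of homomorphisms $I\to P\to I$ with $P$ free.*

*Proof.* **The module $P$.** Take commuting variables $x_g$ for $g\in G$, with the action $g\cdot x_h=x_{gh}$. The monomials of degree $n$ form the profinite $G$-space $Y_n=G^n/\mathrm{Sym}(n)$. Put $S_n=\mathbb F_p[\![Y_n]\!]$, and make $S=S_0\oplus\dots\oplus S_p$ a commutative ring by setting products of degree greater than $p$ equal to zero.

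For $n\ge1$, an element of $G$ that fixes a monomial of degree $n$ permutes its finitely many variables, and so has finite order. Thus $G$ acts freely on $Y_n$. This is the only use of torsion-freeness.

A free action of a profinite group on a profinite space has a continuous section [RZ, Lemma 5.6.5], so $Y_n\cong G\times(G\backslash Y_n)$. Hence $S_n$ is a free module. So is $S_p/D$, where $D$ is the closed span of the single orbit $\{x_g^p:g\in G\}$.

Consider the multiplicative group $\mathcal U=1+S_1+\dots+S_p$. Since $(1+u_1+\dots+u_p)^p=1+u_1^p$ for $u_n\in S_n$, we have $\mathcal U^p=1+D$. The quotient
$$P=\mathcal U/\mathcal U^p$$
is a $\Lambda$-module. Its filtration by degree has the free quotients $S_1,\dots,S_{p-1},S_p/D$. Therefore $P$ is free.

**The map $P\to I$.** Define $G$-equivariant linear maps $\varepsilon:S\to\mathbb F_p$ and $\partial:S\to\Lambda$ by
$$\varepsilon(x_{g_1}\cdots x_{g_n})=1,\qquad\partial(x_{g_1}\cdots x_{g_n})=g_1+\dots+g_n.$$
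For $u=\sum u_n\in S$, put $\varepsilon_t(u)=\sum\varepsilon(u_n)t^n$ and $\partial_t(u)=\sum\partial(u_n)t^n$, where $t$ is a central variable with $t^{p+1}=0$. Checking on monomials gives
$$\varepsilon_t(uv)=\varepsilon_t(u)\varepsilon_t(v),\qquad\partial_t(uv)=\varepsilon_t(u)\partial_t(v)+\varepsilon_t(v)\partial_t(u).$$
So the logarithmic derivative
$$\frac{\partial_t(u)}{\varepsilon_t(u)}=\sum_{n=1}^p\ell_n(u)\,t^n\qquad(u\in\mathcal U)$$
turns products into sums. It defines module homomorphisms $\ell_n:P\to\Lambda$.

We claim that $\ell=\ell_p-\ell_1$ takes values in $I$. The group $\mathcal U$ is topologically generated by the elements $1-m$, where $m$ is a monomial of degree $n$ with $1\le n\le p$. The logarithmic derivative of $1-m$ is
$$-\partial(m)\,(t^n+t^{2n}+\cdots).$$
As $p$ is prime, $\ell(1-m)=0$ for $n<p$. For $n=p$ we get $\ell(1-m)=-\partial(m)$, whose augmentation is $-p=0$. This proves the claim.

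**The map $I\to P$.** For a function $f$ on $G$ and $\lambda\in\Lambda$, write $\int f(h)\,d\lambda(h)$ for the value at $\lambda$ of the linear extension of $f$. Put $a_g=\varphi(g-1)$. Define $F=\sum F_n:G\to\mathcal U$ by
$$F_0=1,\qquad F_n(g)=\int x_hF_{n-1}(h)\,da_g(h)\in S_n.$$
Equivalently, $F(g)=1+\int x_hF(h)\,da_g(h)$.

Fix $g$, and recall that $a_{gy}=a_g+ga_y$. Both $y\mapsto F(gy)$ and $y\mapsto F(g)\cdot gF(y)$ solve the equation
$$f(y)=F(g)+\int x_{gh}\,f(h)\,da_y(h).$$
This equation determines $f$ degree by degree, so $F(gy)=F(g)\cdot gF(y)$. Thus $F$ is a derivation, and it induces a homomorphism $I\to P$.

**The composite.** We claim that for $1\le n\le p$,
$$\varepsilon F_n(g)=0,\qquad\partial F_n(g)=\varphi^n(g-1).$$
For $n=1$ the two left-hand sides are $\varepsilon(a_g)=0$ and $a_g$. For $n>1$, induction gives $\varepsilon F_n(g)=\int\varepsilon F_{n-1}(h)\,da_g(h)=0$ and
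$$\partial F_n(g)=\int\big(\partial F_{n-1}(h)+\varepsilon F_{n-1}(h)\,h\big)\,da_g(h)=\int\varphi^{n-1}(h-1)\,da_g(h)=\varphi^{n-1}(a_g).$$
The last equality holds because $a_g\in I$.

Hence $\varepsilon_t(F(g))=1$ and $\ell_n(F(g))=\varphi^n(g-1)$. The composite $I\to P\xrightarrow{\ell}I$ is therefore $\varphi^p-\varphi$. $\square$

Let $Z=\operatorname{Hom}_\Lambda(I,\Lambda)$. It is a profinite right $\Lambda$-module under $(f\lambda)(y)=f(y)\lambda$. If $\iota\in Z$ is the inclusion, the inner derivations correspond to $\iota\Lambda$, so
$$H^1(G,\Lambda)=Z/\iota\Lambda.$$
The submodule $ZI=\sum_iZ(g_i-1)$ is closed, where $g_1,\dots,g_d$ generate $G$.

**Corollary 7.** *If $G$ is torsion-free and $I$ is indecomposable, then $G\cong\mathbb Z_p$ or $h^1(G)=0$.*

*Proof.* By Lemma 3 we may assume $I\not\cong\Lambda$. Then every element of $Z$ has image in $I$. So $Z=\operatorname{End}(I)$, with identity $\iota$.

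A composite $I\to P\to I$ with $P$ free is a convergent sum $\sum f_jy_j$ with $f_j\in Z$ and $y_j\in I$. So Proposition 6 gives
$$\varphi^p\equiv\varphi\pmod{ZI}\qquad\text{for all }\varphi\in Z.\tag{4}$$
In particular $\prod_{c\in\mathbb F_p}(\varphi-c\iota)=\varphi^p-\varphi$ has image in $I^2$, so some factor $\psi=\varphi-c\iota$ is not invertible. By Lemma 1(a), $\psi^{p^n}\to0$. By (4), $\psi\equiv\psi^{p^n}\pmod{ZI}$ for all $n$, and hence $\psi\in ZI$.

We have shown that $Z=\mathbb F_p\,\iota+ZI$. Nakayama's lemma gives $Z=\iota\Lambda$. $\square$

## 5. End of the proof

For an open subgroup $U$, the map $\Lambda_G\to\mathbb F_p[G/U]$ is induced from $\varepsilon:\Lambda_U\to\mathbb F_p$, and induction from $U$ agrees with coinduction. So Shapiro's lemma identifies the two maps
$$H^1(G,\Lambda_G)\to H^1(G,\mathbb F_p[G/U])\qquad\text{and}\qquad H^1(U,\Lambda_U)\to H^1(U,\mathbb F_p).\tag{5}$$
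In particular, $h^1(U)=h^1(G)$.

We also need the fact that *an infinite closed subgroup $C$ fixes no non-zero element of $\Lambda$, on either side*. Suppose that $C$ fixes $\lambda$. Given an open normal subgroup $W$, choose a smaller one $W'$ not containing $C\cap W$. The non-trivial $p$-group $(C\cap W)W'/W'$ acts freely on each fibre of $G/W'\to G/W$. The coefficients of $\lambda$ in $\mathbb F_p[G/W']$ are constant on its orbits, so they sum to zero over each fibre. Thus $\lambda$ vanishes in every $\mathbb F_p[G/W]$.

**Lemma 8.**

- (a) *If $I=M\oplus N$ with $M,N\ne0$, then $h^1(G)\ne0$.*
- (b) *If moreover $N$ contains $g-1$ for some $g$ of infinite order, then $h^1(G)=\infty$.*
- (c) *If $h^1(G)\neq0$, there is an open subgroup $H$ such that $I_U$ has a summand isomorphic to $\Lambda_U$ for every open $U\le H$.*

*Proof.* In (a) and (b), let $e\in Z$ be the projection onto $M$ along $N$.

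(a) Suppose $e=\iota\lambda$. One of $\lambda$ and $1-\lambda$ is a unit, so one of $e$ and $\iota-e$ is injective. This is false.

(b) Fix $0\ne m\in M$. If $e\lambda=\iota\mu$, evaluation at $g-1$ gives $(g-1)\mu=0$. Hence $\mu=0$, and then $m\lambda=0$. So the kernel of the map $\Lambda\to Z/\iota\Lambda$, $\lambda\mapsto e\lambda$, annihilates $m$, and $h^1(G)\ge\dim m\Lambda$. If $m\Lambda$ were finite, an open subgroup of the infinite group $G$ would fix $m$ on the right, which is impossible.

(c) Take a non-inner derivation $G\to\Lambda$. By compactness, it remains non-inner in $\mathbb F_p[G/H]$ for some open $H$. It is then non-inner in $\mathbb F_p[G/U]$ for every open $U\le H$. By (5), some homomorphism $I_U\to\Lambda_U$ has image not contained in $I_U$. It splits off a summand isomorphic to $\Lambda_U$. $\square$

**Proof of (iii)$\Rightarrow$(iv).** Let $H$ be as in (iii). By Lemma 2, $I_U$ is decomposable for every open $U\le H$. Lemma 8(a) and (c), applied to $H$, give such a $U$ with $I_U=M\oplus N$ and $N\cong\Lambda_U$. Here $M\ne0$, since $\Lambda_U$ is indecomposable. By Lemma 3 we may take $N=\Lambda_U(g-1)$ with $g$ of infinite order. Lemma 8(b) gives $h^1(G)=h^1(U)=\infty$.

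**Proof of (iv)$\Rightarrow$(iii).** Take $H$ as in Lemma 8(c), and let $U\le H$ be open. Then $I_U$ has a summand isomorphic to $\Lambda_U$. It is a proper summand by Lemma 3, because $h^1(U)=\infty$. So $U$ is freely decomposable, by (ii)$\Rightarrow$(i).

**The torsion-free case.** Suppose $G=A*B$ with $A,B\neq1$. Then $I=J_A\oplus J_B$, and Lemma 8(b) with any $1\ne g\in B$ gives (iv). Conversely, suppose (iv) holds. Then $G$ is neither trivial nor $\mathbb Z_p$, so Corollary 7 gives (ii). Hence all four statements are equivalent, and the Theorem is proved. $\blacksquare$
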